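\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newcommand{\IP}{\mathbb P}
\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\kt}{\mathcal T}
\DeclareMathOperator{\Hom}{Hom}

\title[Unions of planes and three-manifolds]{Smoothing unions of planes: fundamental groups and three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J10, 14J29, 14F35, 14D06}
\keywords{stable surfaces, smoothability, irregular surfaces, triangulations}

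\begin{document}
\begin{abstract}
We show that if a projective manifold of dimension at least two degenerates to a semi-log-canonical union of projective spaces, then its finite \'etale covers satisfy a sharp uniform bound on the irregularity, and the linear quotients of its fundamental group are virtually nilpotent.

Every triangulated three-manifold defines a Gorenstein stable surface of this kind. As an application, we prove that a closed three-manifold with infinite fundamental group has a triangulation whose surface is smoothable exactly when its geometry is Euclidean or $S^2\times\IR$. We also construct a stable surface with $K^2=1$ and $\chi=-5$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Every curve of genus at least two degenerates to a stable curve made of projective lines, and much of the geometry of curves can be read off from these limits. In this paper we ask which manifolds of higher dimension have such limits. The answer is very restrictive.

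The simplest candidates are the surfaces obtained by gluing projective planes along four lines each. Franciosi, Pardini and Rollenske \cite{FPR} classified those made of one plane. They showed that two of them, $X_{0.1}$ and $X_{0.2}$, are the only irregular Gorenstein stable surfaces with $K^2=1$. These two are not smoothable because they have $\chi=0$. With more planes the numerical invariants no longer decide the question, and we use the fundamental group instead.

By a \emph{union of projective spaces} we mean a connected, non-normal, demi-normal projective variety $X$ of dimension $n\ge2$ whose normalisation $\bar X$ is a disjoint union of copies of $\IP^n$, and whose conductor $\bar D\subset\bar X$ has normal crossings outside a set of codimension three in $\bar X$. The last condition holds if $X$ is semi-log-canonical (slc).

\begin{thmA}
Let $S$ be a smoothing of a union of projective spaces, one of which contains exactly $k$ irreducible components of the conductor. Then:
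\begin{enumerate}
\item every connected finite \'etale cover $S'$ of $S$ satisfies $q(S')\le k-1$;
\item every representation $\pi_1(S)\to\mathrm{GL}_m(\IC)$ has virtually nilpotent image, and virtually abelian image if $k\le4$.
\end{enumerate}
The bound in \textup{(1)} is attained for all $n\ge2$ and $k\ge n+2$.
\end{thmA}

The number of components of $X$ plays no role. In particular, no manifold fibred over a curve of genus at least two, and no compact quotient of a bounded symmetric domain, has such a degeneration.

For planes with four lines we can say more. Four lines meet in the same pattern as the faces of a tetrahedron. Hence a collection $T$ of tetrahedra with paired faces defines a Gorenstein stable surface $X_T$. If $T$ triangulates a compact $3$-manifold $M$, with boundary components represented by ideal vertices, then $\pi_1(X_T)=\pi_1(M)$. For example, $X_{0.1}$ is the surface of the Gieseking manifold, the cusped hyperbolic $3$-manifold of least volume.

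\begin{thmB}
Let $M$ be a compact connected $3$-manifold with no boundary spheres.
\begin{enumerate}
\item If $T$ triangulates $M$ and $S$ is a smoothing of $X_T$, then $\pi_1(S)$ is virtually abelian of rank at most six, and $\pi_1(M)$ is virtually abelian.
\item If $\pi_1(M)$ is infinite and virtually abelian, and $\partial M$ contains no projective plane, then $X_T$ is smoothable for some triangulation $T$ of $M$.
\end{enumerate}
In particular, a closed $3$-manifold with infinite fundamental group has a smoothable triangulation if and only if its geometry is Euclidean or $S^2\times\IR$.
\end{thmB}

The surfaces $X_{0.1}$ and $X_{0.2}$ are isolated in the moduli space, and it is asked in \cite{FPR} whether a non-Gorenstein stable surface can have $K^2=1$ and $\chi\le0$. The four lines also give the following.

\begin{thmC}
\begin{enumerate}
\item Every finitely presented group is the fundamental group of a Gorenstein stable surface that is an isolated point of the moduli space of stable surfaces.
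\item There is a non-Gorenstein stable surface with $K^2=1$, $\chi=-5$ and $q=6$.
\end{enumerate}
\end{thmC}

Three questions are not settled here: whether the group $\pi_1(S)$ in Theorem A is itself virtually nilpotent, which spherical $3$-manifolds have a smoothable triangulation, and whether $-5$ is the least value of $\chi$ when $K^2=1$.

Degenerations to unions of planes go back to Zappa. Their numerical invariants are studied in \cite{CCFM1}. Scrolls of any genus degenerate to unions of planes whose conductor has triple points \cite{CCFM2}, so our hypothesis on $\bar D$ cannot be dropped. The complement of four general lines is Mikhalkin's pair of pants \cite{Mi}. Golla and Martelli \cite{GM} realised every finitely presented group by a smooth $4$-manifold that decomposes into such pieces, and Theorem A shows that algebraic decompositions behave differently. Kapovich and Koll\'ar \cite{KK} realised every finitely presented group by a normal crossing surface. The closest earlier obstructions known to us are those of Cartwright \cite{Ca}, for dual complexes that are topological surfaces, and of Biswas, Mj and Seshadri \cite{BMS}, for K\"ahler groups with a $3$-manifold quotient.

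Theorem A is proved in Section \ref{sec:groups}. We first show that the open parts of all the components contribute one and the same abelian subgroup $N$ of $\pi_1(S)$, which is therefore normal. The cohomology coming from $\pi_1(S)/N$ is isotropic for the Lefschetz pairing, so it is no larger than $N$. With trivial coefficients this bounds the irregularity, and with twisted coefficients it makes representations rigid. In Section \ref{sec:tetra} we combine this with geometrisation, construct the smoothings of Theorem B, and find the isolated points. The non-Gorenstein example is in Section \ref{sec:nonGor}.

\section{Preliminaries}
We work over $\IC$. This section fixes notation and states the results we quote.

\subsection{Gluing and smoothing}
A variety $X$ is \emph{demi-normal} if it is $S_2$ and has at worst nodes in codimension one. We write $\pi\colon\bar X\to X$ for the normalisation, $D\subset X$ and $\bar D\subset\bar X$ for the conductors, and $\tau$ for the involution of the normalisation $\bar D^\nu$ with quotient $D^\nu$. The triple $(\bar X,\bar D,\tau)$ determines $X$ \cite[Prop.~5.3]{Ko}. A surface is \emph{stable} if it is slc and $K_X$ is ample.

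\begin{theo}[{\cite[Thm.~5.13]{Ko}, \cite[\S2.1]{FPR}}]\label{thm:glue}
A triple $(\bar X,\bar D,\tau)$ comes from a stable surface $X$ if and only if $(\bar X,\bar D)$ is log-canonical, $K_{\bar X}+\bar D$ is ample, and $\tau$ preserves the different. Moreover $X$ is Gorenstein if and only if $K_{\bar X}+\bar D$ is Cartier and $\tau$ acts freely on the preimages of the nodes of $\bar D$.
\end{theo}

A \emph{smoothing} of $X$ is a flat projective family over a small disc with $X_0=X$ and $X_t$ smooth for $t\ne0$. For surfaces we also allow $X_t$ to have canonical singularities. We write $S=S_t$ for $X_t$, or for its minimal resolution, and call it a smoothing too.

\subsection{Local systems and three-manifolds}
\begin{theo}\label{thm:kahler}
Let $S$ be a smooth projective surface, and let $H$ be a simple algebraic group of adjoint type with Lie algebra $\mathfrak h$.
\begin{enumerate}
\item \textup{\cite[\S2]{Si}} For a semisimple local system $V$, cup product with a K\"ahler class gives a perfect pairing between $H^1(S,V)$ and $H^1(S,V^\vee)$.
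\item \textup{\cite[\S4]{Si}} If $\rho\colon\pi_1(S)\to H$ is Zariski dense and rigid, that is, its conjugacy class is open, then the adjoint local system $\mathfrak h_\rho$ underlies a polarised complex variation of Hodge structure.
\item \textup{\cite[Thm.~1.2]{KP}} If $\rho$ is Zariski dense and $H^1(S,\mathfrak h_\rho)=0$, then $\rho$ is conjugate to a representation over the integers of a number field.
\item \textup{\cite[Th.~1.4]{Dz}} If $\pi_1(S)$ has a solvable quotient that is not virtually nilpotent, then a finite \'etale cover of $S$ fibres over a hyperbolic orbicurve. In particular, the irregularity of the finite \'etale covers of $S$ is unbounded.
\end{enumerate}
\end{theo}

The next facts follow from geometrisation and from the work of Agol and Wise. See \cite{AFW} for (1), \cite[\S1]{BLP} for (2), and \cite{AFW,Sc} for (3).

\begin{theo}\label{thm:three}
\begin{enumerate}
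\item The fundamental group of a compact $3$-manifold is either virtually polycyclic, or has a subgroup of finite index with a non-abelian free quotient.
\item A compact $3$-orbifold whose local groups inject into its fundamental group is finitely covered by a manifold.
\item Let $M$ be a compact $3$-manifold with no $S^2$ or $\IR\IP^2$ in its boundary. Then $\pi_1(M)$ is infinite and virtually abelian if and only if $M$ is closed with Euclidean or $S^2\times\IR$ geometry, an interval bundle over a torus or Klein bottle, or a disc bundle over a circle.
\end{enumerate}
\end{theo}

\section{Fundamental groups of smoothings}\label{sec:groups}
In this section we prove Theorem A, apart from the sharpness of the bound, for which see Remark \ref{rem:sharp}. We work with a connected, non-normal, demi-normal projective surface $X$ satisfying the following condition.
\begin{itemize}
\item[$(*)$] Every component $Y$ of $\bar X$ is smooth, the curve $\bar D\cap Y$ is nodal and any two of its components meet, and $\pi_1(Y\setminus\bar D)$ is abelian and generated by meridians.
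\end{itemize}
Let $r$ be the least rank of the groups $\pi_1(Y\setminus\bar D)$.

This case suffices. By Zariski's hyperplane theorem and the theorem of Fulton and Deligne \cite{De}, the complement in $\IP^n$ of a hypersurface with $k$ components and nodal general plane section has abelian fundamental group of rank $k-1$, generated by meridians. If $n>2$, we cut the family with $n-2$ general hyperplanes. By the Lefschetz theorems \cite[II.1]{GoM}, this changes neither the fundamental group of the smooth fibre nor those of the components of $\bar X\setminus\bar D$. By Bertini, the new central fibre satisfies $(*)$, with $r\le k-1$.

We fix a smoothing $S$ of $X$ and set $G=\pi_1(S)$.

\subsection{Topology}\label{ssec:top}
Away from the images of the nodes of $\bar D$ and of the fixed points of $\tau$, the surface $X$ has normal crossings. At such a point of $D$ the family has local equation $uv=t^\ell g(z,t)$, where $g(z,0)$ is not identically zero. Choose a general hyperplane section $C_t\subset X_t$ such that $C_0$ is nodal and misses both the excluded points and the zeros of the functions $g(z,0)$.

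Take small Milnor balls, disjoint from $C_0$, around the excluded points. Outside them there are only finitely many zeros of the $g(z,0)$, and we take small balls around these too. Call all these balls $B_p$. For small $t\neq0$, let $U_p\subset S$ be the preimage of $X_t\cap B_p$, and let $S^\circ$ be the complement of the interiors of the $U_p$. Then $C_t\subset S^\circ$, and $\pi_1(C_t)\to G$ is onto by the Lefschetz theorem.

Outside the balls the family is smooth or has the form $uv=t^\ell$. Thus $S^\circ$ has the usual description \cite{Cl}. For each component $Y$ of $\bar X$, remove the preimages of the balls and let $W_Y$ be the real oriented blow-up of the rest along $\bar D$. It is homotopy equivalent to $Y\setminus\bar D$. For each component $L$ of $\bar D\cap Y$, the boundary of $W_Y$ contains a circle bundle $E_L$ over $L^\nu$ minus some discs. One obtains $S^\circ$ by identifying these circle bundles through a free involution covering $\tau$.

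\begin{prop}\label{prop:N}
The images of the groups $\pi_1(W_Y)$ in $G$ all equal one normal subgroup $N$, which is finitely generated abelian of rank at most $r$. The map $\pi_1(S^\circ)\to Q:=G/N$ is onto and factors through a free product $\Phi$ of finitely many copies of $\IZ$ and $\IZ/2$. The kernel of $\Phi\to Q$ is normally generated by elements in the images of the groups $\pi_1(\partial U_p)$.
\end{prop}
\begin{proof}
The map $\pi_1(E_L)\to\pi_1(W_Y)$ is onto. Indeed, the fibre of $E_L$ is a meridian of $L$. Every other component $L'$ meets $L$, and a loop in $L$ around a point of $L\cap L'$ lifts to a meridian of $L'$.

By Seifert--van Kampen, $\pi_1(S^\circ)$ is generated by the groups $\pi_1(W_Y)$ and by two further kinds of element. There is a stable letter for each pair $L\ne\tau L$ outside a maximal tree of the gluing graph. For each $L=\tau L$ there is an element that normalises $\pi_1(E_L)$ and has its square in that group. By the surjectivity just proved, all $\pi_1(W_Y)$ have the same image $N^\circ$ in $\pi_1(S^\circ)$, and the further generators normalise it. Hence $N^\circ$ is normal and $\Phi=\pi_1(S^\circ)/N^\circ$ has the stated form.

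Since $X$ is $S_2$, its links are connected, and so are the $\partial U_p$. Let $x_j$ be the singular points of $X_t\cap B_p$. For small $\varepsilon>0$, the function $\|x\|^2+\varepsilon\sum\log\|x-x_j\|$ is strictly plurisubharmonic on the smooth locus, tends to $-\infty$ at the $x_j$, and increases outwards along the boundary. By Morse theory, the smooth locus is obtained from $\partial U_p$ by attaching cells of dimension at least two. Thus $\pi_1(\partial U_p)\to\pi_1(U_p)$ is onto. So $G$ is the quotient of $\pi_1(S^\circ)$ by the kernels of these maps, and we take for $N$ the image of $N^\circ$.
\end{proof}

\subsection{Irregularity}
For a subgroup $Q'\subset Q$ of finite index, let $G'\subset G$ be its preimage, $S'\to S$ the corresponding cover, and $C'_t\subset S'$ the preimage of $C_t$. The use of the Lefschetz pairing below is in the spirit of Johnson and Rees \cite{JR}.

\begin{prop}\label{prop:isotropic}
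Let $V$ be a self-dual semisimple representation of $Q'$, and put $d=\dim\Hom_{Q'}(N,V)$. Then
\[\dim H^1(Q',V)\le d\qquad\text{and}\qquad\dim H^1(G',V)\le2d.\]
\end{prop}
\begin{proof}
Consider the bilinear form $\int_{C'_t}\alpha\cup\beta$ on $H^1(G',V)=H^1(S',V)$. The class of $C'_t$ differs from a K\"ahler class by a combination of $(-2)$-curves, and these do not contribute because they are simply connected. So the form is non-degenerate by Theorem \ref{thm:kahler}(1).

The map $\pi_1(C'_t)\to Q'$ factors through a subgroup $\Phi'\subset\Phi$ of finite index. This group is virtually free, so $H^2(\Phi',\IC)=0$. Hence $H^1(Q',V)$ is isotropic. The exact sequence
\[0\to H^1(Q',V)\to H^1(G',V)\to\Hom_{Q'}(N,V)\]
now gives $2\dim H^1(Q',V)\le\dim H^1(G',V)\le\dim H^1(Q',V)+d$.
\end{proof}

\begin{cor}\label{cor:q}
Every subgroup of finite index of $Q$ has $b_1\le r$, and every connected finite \'etale cover of $S$ has $q\le r$.
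\end{cor}
\begin{proof}
The first claim is the case $V=\IC$. If $G''\subset G$ has finite index and image $Q''$ in $Q$, then $b_1(G'')\le b_1(Q'')+\operatorname{rk}N\le2r$.
\end{proof}

\begin{cor}\label{cor:solvable}
Every virtually solvable quotient of $G$ is virtually nilpotent, and is virtually abelian if $r\le3$.
\end{cor}
\begin{proof}
The first claim follows from Corollary \ref{cor:q} and Theorem \ref{thm:kahler}(4). For the second, let $S''$ be a finite \'etale cover whose fundamental group maps onto a torsion-free nilpotent group $\Lambda$. By Corollary \ref{cor:q}, $q(S'')\le3$ and $S''$ does not map onto a curve of genus at least two. So the image of $S''$ in its Albanese variety $A$ is either $A$, or an ample divisor in the threefold $A$. In both cases $H^2(A,\IQ)\to H^2(S'',\IQ)$ is injective; in the second case this is the hard Lefschetz theorem on $A$.

It follows that $\bigwedge^2H^1(\Lambda,\IQ)\to H^2(\Lambda,\IQ)$ is injective. Its kernel is dual to $([\Lambda,\Lambda]/[\Lambda,[\Lambda,\Lambda]])\otimes\IQ$. Hence $\Lambda$ is abelian.
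\end{proof}

\subsection{Linear representations}
Together with Corollary \ref{cor:solvable}, the next result gives Theorem A(2). Its last step, from rigidity to finiteness, follows a method of Simpson \cite{Si}.

\begin{prop}
Every representation $G\to\mathrm{GL}_m(\IC)$ has virtually solvable image.
\end{prop}
\begin{proof}
Suppose not. Then $G$ acts on a non-zero semisimple Lie algebra, namely the Lie algebra of the Zariski closure of the image, modulo its radical. The abelian normal subgroup $N$ acts trivially on it. Passing to the identity component and to a simple factor, we find a subgroup $Q'\subset Q$ of finite index and a simple adjoint group $H$ such that the set $\mathcal R$ of Zariski dense homomorphisms $G'\to H$ is not empty. This set is open in $\Hom(G',H)$ \cite[\S8]{AB} and stable under $\operatorname{Aut}(\IC)$. Each of its members kills $N$.

\emph{Step 1: rigidity and integrality.} For $\rho\in\mathcal R$ the representation $\mathfrak h_\rho$ is irreducible and self-dual. By Proposition \ref{prop:isotropic}, either $H^1(G',\mathfrak h_\rho)=0$ or $\mathfrak h_\rho$ is a quotient of $N\otimes\IC$. A conjugacy class of the first kind is open, so there are only finitely many. There are also finitely many of the second kind, because $\mathfrak h_\rho$ determines $\rho$ up to an automorphism of $H$. Thus $\mathcal R$ is a finite union of closed orbits, and every $\rho\in\mathcal R$ is rigid.

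In particular, the traces of $\mathfrak h_\rho$ lie in a number field. They are algebraic integers: this is Theorem \ref{thm:kahler}(3) in the first case, and follows from the finite generation of $N$ in the second.

\emph{Step 2: every $\mathfrak h_\rho$ is unitary.} Let $t$ tend to $0$ along a ray, over which the pairs $(S'_t,C'_t)$ form a topologically trivial family. Let $e(t)$ be the least energy of a hermitian metric on the flat bundle $\mathfrak h_\rho|_{C'_t}$, regarded as an equivariant map to the space of hermitian forms.

By Theorem \ref{thm:kahler}(2), this bundle carries a polarised variation of Hodge structure. The Hodge metric is harmonic, so it realises $e(t)$. By Griffiths' curvature formula, its energy is a universal constant times $\sum_p\deg F^p$, where $F^\bullet$ is the Hodge filtration. So $e(t)$ lies in a fixed discrete set.

On the other hand, $C'_t$ contains a fixed number of annuli lying over the vanishing cycles of $C_t$, and their moduli tend to infinity. The flat bundle is trivial on each complementary piece, because such a piece maps into some $W_Y$. Choose a flat metric on each piece, independent of $t$, and interpolate along geodesics across the annuli. An annulus of modulus $\mu$ contributes $O(1/\mu)$ to the energy. Hence $e(t)\to0$, and so $e(t)=0$ for small $t$. The Hodge metric is then flat on $C'_t$. As $\pi_1(C'_t)\to G'$ is onto, $\mathfrak h_\rho$ is unitary.

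\emph{Step 3.} Fix $\rho\in\mathcal R$. The traces of $\mathfrak h_\rho$ are integers of a number field, and by Step 2 all their conjugates have absolute value at most $\dim H$. So they take finitely many values. By Zariski density the adjoint character of the connected group $H$ is constant, which is absurd.
\end{proof}

\section{Gorenstein stable surfaces from tetrahedra}\label{sec:tetra}
In this section we prove Theorem B, which combines Propositions \ref{prop:abelian} and \ref{prop:exist}, and Theorem C(1), which is Corollary \ref{cor:isolated}.

\subsection{Four lines and four faces}
A \emph{gluing} $T$ is a finite set of tetrahedra whose faces are matched in pairs of distinct faces by affine isomorphisms, with connected quotient. The \emph{valence} of an edge of the quotient is the number of edges of tetrahedra mapping to it. The dual $2$-complex $\Sigma_T$ has a vertex for each tetrahedron, an edge for each pair of faces, and a $2$-cell for each edge $e$ of $T$. We write $\Gamma_T$ for its $1$-skeleton, and $\gamma_e$ for the boundary loop of the cell of $e$. The complex $\Sigma_T$ is a deformation retract of the quotient minus its vertices.

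Suppose no edge is identified with itself in reverse. Then removing neighbourhoods of the vertices leaves a compact $3$-manifold. If capping its boundary spheres gives $M$, we say that $T$ \emph{triangulates} $M$. In this case $\pi_1(\Sigma_T)=\pi_1(M)$.

To each tetrahedron we assign a plane with four general lines, labelled by its faces. The six nodes then correspond to its edges, and the three nodes on a line to the edges of a face. An identification of two faces matches the three marked points on the two lines, and so defines an isomorphism between the lines. By Theorem \ref{thm:glue} we obtain a Gorenstein stable surface $X_T$. Its degenerate cusps correspond to the edges of $T$.

\begin{prop}\label{prop:dictionary}
The map $T\mapsto X_T$ is a bijection between isomorphism classes of gluings and of connected Gorenstein stable surfaces whose normalisation is a disjoint union of copies of $(\IP^2,4\text{ lines})$. The number of tetrahedra is $K_{X_T}^2$, and
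\[\pi_1(X_T)\cong\pi_1(\Sigma_T),\qquad H^i(X_T,\OO_{X_T})\cong H^i(\Sigma_T,\IC).\]
\end{prop}
\begin{proof}
For a Gorenstein surface, $\tau$ acts freely on the marked points and so preserves no line. This gives the bijection. Each plane contributes $1$ to $K^2$.

Choose in each line a tripod ending at the three marked points, compatibly with $\tau$. In each plane the tripods form a subdivided complete graph on four vertices, and the cone over this graph is the part of $\Sigma_T$ in the corresponding tetrahedron. Extending over the cones gives a map $\Sigma_T\to X_T$. By \cite[\S3.1]{FPR}, $X_T$ is the homotopy pushout of $D\leftarrow\bar D\to\bar X$. Replacing lines by tripods and planes by cones does not change the fundamental groupoids in this diagram, up to equivalence. This proves the claim on $\pi_1$.

Finally, \cite[\S3.3]{FPR} gives an exact sequence
\[0\to\OO_{X_T}\to\pi_*\OO_{\bar X}\to\nu_*\OO_{D^\nu}\to\bigoplus_{p\text{ cusp}}\IC_p\to0,\]
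where $\nu\colon D^\nu\to X_T$ is the natural map. The last three sheaves are acyclic, and their sections form the cellular cochain complex of $\Sigma_T$.
\end{proof}

\begin{exam}\label{ex:gieseking}
The eleven surfaces of \cite[\S4.2]{FPR} are the gluings of one tetrahedron. The Gieseking manifold is such a gluing with a single edge, so it gives $X_{0.1}$ or $X_{0.2}$. Its group is $\langle A,B\mid A^2B^2=BA\rangle$, which singles out $X_{0.1}$ by \cite[\S4.3]{FPR}.
\end{exam}

\subsection{Smoothable triangulations}
\begin{prop}\label{prop:abelian}
If $T$ triangulates $M$ and $S$ is a smoothing of $X_T$, then $\pi_1(S)$ is virtually abelian of rank at most six and maps onto $\pi_1(M)$.
\end{prop}
\begin{proof}
We use Proposition \ref{prop:N}, with $r=3$ and $\Phi=\pi_1(\Gamma_T)$. If $p$ is the cusp of an edge $e$, then the image of $\pi_1(\partial U_p)$ in $\Phi$ is generated by $\gamma_e$. For every other $p$ the link has two branches meeting in one circle, and the image is trivial. Hence
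\[Q=\pi_1(\Gamma_T)/\langle\!\langle\gamma_e^{n_e}\rangle\!\rangle\]
for some integers $n_e\ge0$, and $Q$ maps onto $\pi_1(M)$. We may take $n_e$ to be the order of $\gamma_e$ in $Q$, with $n_e=0$ if this order is infinite.

A regular neighbourhood of $\Gamma_T$ in $M$ is a handlebody, and the $\gamma_e$ are represented by disjoint two-sided curves on its boundary. For each $n_e\ge1$, attach along $\gamma_e$ a $2$-handle whose cocore is a cone line of order $n_e$. The result is a compact orbifold with fundamental group $Q$, into which its local groups inject. By Theorem \ref{thm:three}(2), $Q$ is virtually the group of a compact $3$-manifold.

By Corollary \ref{cor:q} and Theorem \ref{thm:three}(1), $Q$ is virtually polycyclic. So $\pi_1(S)$ is virtually solvable, and Corollaries \ref{cor:solvable} and \ref{cor:q} conclude the proof.
\end{proof}

\subsection{Constructing smoothings}
For a simplicial complex $A$, let $\IP(A)$ be its Stanley--Reisner scheme. It lies in a projective space with one coordinate for each vertex, and is the union of the coordinate subspaces given by the simplices. Let a finite group $F$ act on $A$, and so permute the coordinates. We say that $A$ is \emph{$F$-smoothable} if $\IP(A)$ is a limit, in the Hilbert scheme, of smooth $F$-invariant subvarieties. We need two kinds of example, both classical.

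\begin{exam}\label{ex:cross}
The equations $x_1y_1=\dots=x_cy_c=0$ define $\IP(A)$ for a circle if $c=2$, and for a $2$-sphere if $c=3$. With one more coordinate $x_0$ they give an interval if $c=1$ and a disc if $c=2$; the boundary is then $\{x_0=0\}$. The group $(\IZ/2)^c$ acts by exchanging the $x_i$ with the $y_i$. The invariant quadrics $(x_i\pm y_i)^2$ and $x_0^2$ have no common zero. So by Bertini these four complexes are $(\IZ/2)^c$-smoothable.
\end{exam}

\begin{lem}\label{lem:mumford}
Let $\IR^b/\Pi$ be a closed flat manifold, let $\Pi_0\subset\Pi$ be a normal subgroup of finite index consisting of translations, and put $F=\Pi/\Pi_0$. Then the torus $\IR^b/\Pi_0$ has an $F$-smoothable triangulation $A$ in which every simplex is disjoint from its non-trivial $F$-translates. The smooth fibres are abelian varieties.
\end{lem}
\begin{proof}
After an affine change of coordinates, $\Pi$ preserves $\IZ^b$ and its linear parts preserve a positive definite integral quadratic form. Let $\varphi_0$ be the convex piecewise linear function interpolating this form on $\IZ^b$. Its domains of linearity, the Delaunay cells, are permuted by $\Pi$. Refining the lattice, we make them small compared with the injectivity radius of $\IR^b/\Pi$.

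We apply the theorem of Knudsen, Mumford and Waterman \cite[Ch.~III]{KKMS} to the induced polyhedral complex on $\IR^b/\Pi$. After a further refinement of the lattice, it gives a $\Pi$-invariant rational function $h$, convex on each cell, whose domains of linearity there are unimodular simplices. Let $\varphi$ be a multiple of $c\varphi_0+h$, with $c\gg0$, that is integral on $\IZ^b$. Then $\varphi$ is convex, it defines a unimodular triangulation, and $\varphi\circ\gamma-\varphi$ is affine for every $\gamma\in\Pi$. Let $A$ be the induced triangulation of the torus.

By Mumford's construction \cite{Mu,Al}, the theta functions
\[\theta_v=\sum_{n\in v+\Pi_0}t^{\varphi(n)}z^n,\qquad v\in\IZ^b/\Pi_0,\]
embed a family of abelian varieties with limit $\IP(A)$. Since $\varphi\circ\gamma-\varphi$ is affine, $\theta_{\gamma v}(z)$ is obtained from $\theta_v(z)$ by a substitution in $z$ and a factor, both independent of $v$. Thus the images are $F$-invariant.
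\end{proof}

\begin{rem}\label{rem:sharp}
Take $b=k-1>n$ and cut this family with $b-n$ general hyperplanes. The central fibre is a union of copies of $\IP^n$, each with $k$ general hyperplanes as conductor. The general fibre has $q=k-1$ by the Lefschetz theorem. This completes the proof of Theorem A.
\end{rem}

\begin{prop}\label{prop:exist}
Every manifold $M$ listed in Theorem \ref{thm:three}(3) has a triangulation $T$ such that $X_T$ is smoothable.
\end{prop}
\begin{proof}
We write $M=(B\times A)/F$, with $F$-smoothable complexes $B$ and $A$, as follows.
\begin{itemize}
\item If $M$ is closed and flat, or an interval bundle, then $B$ is a point or an interval, and $A$ is given by Lemma \ref{lem:mumford}.
\item If $M$ is a disc bundle, then $B$ is a disc and $A$ a circle. The group $F=\IZ/2$ acts antipodally on $A$, and trivially or by a reflection on $B$.
\item For the four manifolds with geometry $S^2\times\IR$, we take a sphere $B$ and a circle $A$. Either $F$ is trivial, or $F=\IZ/2$ acts antipodally on $B$ and acts on $A$ trivially, antipodally or by a reflection.
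\end{itemize}
In all cases the maximal cells of $B\times A$ are tetrahedra or triangular prisms, and each is disjoint from its non-trivial translates.

Let $x_u$ and $z_v$ be the coordinates on $\IP(B)$ and $\IP(A)$. Embed $Y_0=\IP(B)\times\IP(A)$ by the Segre coordinates $w_{uv}=x_uz_v$. It is a limit of smooth invariant threefolds $Y_t$. Let $Z_t\subset Y_t$ be the divisor $x_0=0$ if $B$ has boundary, and $Z_t=\emptyset$ otherwise.

For $e=1,2$, consider the invariant section $\sum_{g\in F}g(x_u^ez_v)$ of $\OO(e,1)$. It restricts to $x_u^ez_v$ on each component of $Y_0$ whose cell contains $(u,v)$. So the invariant sections of $\OO(e,1)$ have no base points on $Y_0$, and hence none on $Y_t$ for small $t$.

Choose general $F$-invariant integral weights for the $w_{uv}$, and let $\lambda(s)$ be the corresponding one-parameter group. The weights define an invariant regular triangulation $K$ of $B\times A$. It is unimodular, as is every triangulation of a triangular prism. We claim that
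\[\lim_{s\to0}\lambda(s)(Y_0,Z_0)=(\IP(K),\IP(\partial K)).\]
Applying \cite[Ch.~8]{St} to each toric component shows that the limit contains the right-hand side. The Hilbert polynomials agree, since they count the same lattice points, and the claim follows. So $(\IP(K),\IP(\partial K))$ is a limit of pairs $(Y,Z)=\lambda(s)(Y_t,Z_t)$ with $Y$ smooth.

The invariant hyperplane $\mathcal H=\{\sum w_{uv}=0\}$ is transversal to all coordinate strata. For pairs $(Y,Z)$ near $(\IP(K),\IP(\partial K))$, the exact sequence
\[0\to\OO_{(Y\cap\mathcal H)\cup Z}\to\OO_{Y\cap\mathcal H}\oplus\OO_Z\to\OO_{Z\cap\mathcal H}\to0\]
shows that the surfaces $(Y\cap\mathcal H)\cup Z$ form a flat family. If $Y=\lambda(s)Y_t$, this surface is the zero divisor of an invariant section of $\OO(1,1)$ or $\OO(2,1)$. By Bertini it is a limit of smooth invariant surfaces. Hence so is
\[\tilde X=(\IP(K)\cap\mathcal H)\cup\IP(\partial K).\]

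It remains to identify $\tilde X$. Let $\tilde T$ be the complex obtained from $K$ by coning off $\partial K$, and let $w$ be the coordinate of the cone point. Forgetting $w$ identifies $\tilde X$ with the section $w+\sum w_{uv}=0$ of $\IP(\tilde T)$; if $\partial K=\emptyset$, omit $w$. This section misses the coordinate points. Near the line of an edge it is the cone over the polygon linking that edge, and elsewhere it has normal crossings. So it is demi-normal. It meets each $\IP^3$ in a plane, on which the faces cut four general lines. Therefore $\tilde X=X_{\tilde T}$.

Finally, $F$ acts freely on $\tilde X$, and so on the nearby fibres of an invariant smoothing. The quotient is a smoothing of $X_T$, where $T=\tilde T/F$ triangulates $M$.
\end{proof}

\subsection{Isolated points of the moduli space}
\begin{prop}\label{prop:rigid}
If every edge of a gluing $T$ has valence at least five, then $X=X_T$ has no non-trivial first order deformations.
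\end{prop}
\begin{proof}
It suffices to show that $H^1(\kt_X)=0$ and $H^0(\kt^1_X)=0$, where $\kt_X$ is the tangent sheaf and $\kt_X^1$ is the sheaf of local first order deformations.

A vector field on $X$ is a logarithmic vector field on $\bar X$ whose restriction to $\bar D^\nu$ is $\tau$-invariant. So $\pi_*\kt_{\bar X}(-\log\bar D)/\kt_X$ embeds in a sum of copies of $\kt_{\IP^1}(-3)$, and has no sections. Also $H^1(\kt_{\bar X}(-\log\bar D))=0$, because four general lines are infinitesimally rigid. Hence $H^1(\kt_X)=0$.

At the cusp of an edge of valence $m\ge5$, the surface is defined in $\IC^m$ by the ideal $I$ of the products $x_ix_j$, where $i$ and $j$ are distinct non-adjacent vertices of an $m$-gon. The following computation is a case of \cite[\S4]{AC}. Let $\phi\colon I\to\IC[x]/I$ be a non-zero homomorphism of multidegree $a-b$, where $a,b\ge0$ have disjoint supports. Then $x^b$ is a variable or a generator of $I$.

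If $x^b=x_i$, then $\phi(x_ix_j)=c_jx^ax_j$. The relations give $c_j=c_{j'}$ whenever $x^ax_jx_{j'}\ne0$, and these equalities connect all $j$ with $x^ax_j\ne0$. So $\phi$ is a multiple of $x^a\partial/\partial x_i$, and is a trivial deformation.

If $x^b=x_ix_j$, then $\phi(x_ix_j)=cx^a$ and $\phi$ kills the other generators. So $x_lx^a=0$ for every $l\ne i,j$ that is not adjacent to both $i$ and $j$. As $m\ge5$, this forces $\{i,j\}=\{l-1,l+1\}$ and $x^a=x_l^d$ for some $l$ and some $d\ge1$.

Along a double line, away from the cusps, $\kt^1_X$ is the tensor product of the two normal bundles, which has degree $2$. By the computation above, a global section of $\kt_X^1$ is determined by sections of $\OO_{\IP^1}(2)$ that vanish at three points. So it is zero.
\end{proof}

\begin{cor}\label{cor:isolated}
Every finitely presented group is $\pi_1(X_T)$ for some $X_T$ that is an isolated point of the moduli space of stable surfaces.
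\end{cor}
\begin{proof}
The complexes $\Sigma_T$ are exactly the special polyhedra, and every finitely presented group is the fundamental group of one of these \cite[Ch.~1]{Ma}. Replace each tetrahedron of $T$ by the boundary complex of the $600$-cell minus one facet. This does not change $\pi_1(\Sigma_T)$, since the new vertices are manifold points. The valences of the old edges are multiplied by four, and the new edges have valence five. After doing this twice, Propositions \ref{prop:dictionary} and \ref{prop:rigid} apply.
\end{proof}

\section{A non-Gorenstein stable surface with $K^2=1$}\label{sec:nonGor}
We prove Theorem C(2) by making weighted blow-ups at the nodes of four lines, a device used by Alexeev and Liu \cite{AL} to construct surfaces of small volume.

\begin{lem}\label{lem:block}
There is a log-canonical pair $(Y,L_1+L_2+L_3)$ with ample log-canonical divisor of square $1/10$, such that $Y$ is a rational surface with cyclic quotient singularities and the $L_i$ are disjoint smooth rational curves, each with different of type $(\frac12,\frac23,\frac67)$.
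\end{lem}
\begin{proof}
Take four general lines $L_i\subset\IP^2$ and put
\[(n_{ij})=\begin{pmatrix}\ast&3&7&2\\2&\ast&3&7\\3&2&\ast&7\\1&1&1&\ast\end{pmatrix}.\]
Let $W\to\IP^2$ be the weighted blow-up of the six nodes such that $L_i$ has multiplicity $n_{ji}$ along the exceptional curve $E_{ij}$. We keep the name $L_i$ for the strict transforms, which are disjoint, and write $\ell$ for the pullback of a line. The point $L_i\cap E_{ij}$ is a cyclic quotient point of order $n_{ij}$, and
\[E_{ij}^2=-\frac1{n_{ij}n_{ji}},\qquad E_{ij}L_i=\frac1{n_{ij}},\qquad R:=K_W+\sum_{i=1}^4L_i\equiv\ell-\sum_{i<j}E_{ij}.\]
So $R^2=-\frac16$, $RL_4=-2$, and $RL_i=\frac1{42}$ for $i\le3$. The curve $L_4$ lies in the smooth locus and has square $1-2-7-7=-15$. Let $Y$ be its contraction. The pair has the stated singularities and differents, and its log-canonical divisor pulls back to $P=R-\frac2{15}L_4$. Thus
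\[P^2=-\frac16+\frac4{15}=\frac1{10}.\]

We have $PL_i=\frac1{42}$ and $PE_{i4}=\frac1{n_{i4}}-\frac2{15}>0$ for $i\le3$, and $PE_{ij}>0$ for $i<j\le3$. The pullback of the plane divisor $\frac13L_2+\frac17L_3+\frac12L_4$, which has degree $\frac{41}{42}$, contains every $E_{ij}$ with coefficient at least one. So $P-\frac1{42}\ell$ is numerically an effective combination of the $L_i$ and the $E_{ij}$. Hence $P$ is positive on every curve other than $L_4$, and ampleness follows from Nakai's criterion.
\end{proof}

\begin{prop}
For every $m\ge1$ there is a stable surface with $K^2=m/5$, $\chi=-m$, $q=m+1$ and $p_g=0$. It is not Gorenstein.
\end{prop}
\begin{proof}
Take a connected trivalent graph with $2m$ vertices, and place a copy of the pair of Lemma \ref{lem:block} at each vertex. For each of the $3m$ edges, glue two boundary curves by the isomorphism that matches their differents. Theorem \ref{thm:glue} gives a stable surface $X$ with $K_X^2=2m/10$. It is not Gorenstein, since $K_X$ has degree $\frac1{42}$ on a double curve. In the exact sequence
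\[0\to\OO_X\to\pi_*\OO_{\bar X}\to\OO_D\to0\]
the last two sheaves are acyclic. So $H^*(X,\OO_X)$ is the cohomology of the graph.
\end{proof}

The case $m=5$ is Theorem C(2).

\begin{thebibliography}{CCFM2}
\bibitem[AB]{AB} N. A'Campo, M. Burger, \emph{R\'eseaux arithm\'etiques et commensurateur d'apr\`es G. A. Margulis}, Invent. Math. 116 (1994).
\bibitem[Al]{Al} V. Alexeev, \emph{Complete moduli in the presence of semiabelian group action}, Ann. of Math. 155 (2002).
\bibitem[AL]{AL} V. Alexeev, W. Liu, \emph{Open surfaces of small volume}, Algebr. Geom. 6 (2019).
\bibitem[AC]{AC} K. Altmann, J. A. Christophersen, \emph{Deforming Stanley--Reisner schemes}, Math. Ann. 348 (2010).
\bibitem[AFW]{AFW} M. Aschenbrenner, S. Friedl, H. Wilton, \emph{3-manifold groups}, European Mathematical Society, 2015.
\bibitem[BMS]{BMS} I. Biswas, M. Mj, H. Seshadri, \emph{Three manifold groups, K\"ahler groups and complex surfaces}, Commun. Contemp. Math. 14 (2012).
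\bibitem[BLP]{BLP} M. Boileau, B. Leeb, J. Porti, \emph{Geometrization of 3-dimensional orbifolds}, Ann. of Math. 162 (2005).
\bibitem[CCFM1]{CCFM1} A. Calabri, C. Ciliberto, F. Flamini, R. Miranda, \emph{On the $K^2$ of degenerations of surfaces and the multiple point formula}, Ann. of Math. 165 (2007).
\bibitem[CCFM2]{CCFM2} A. Calabri, C. Ciliberto, F. Flamini, R. Miranda, \emph{Degenerations of scrolls to unions of planes}, Rend. Lincei Mat. Appl. 17 (2006).
\bibitem[Ca]{Ca} D. Cartwright, \emph{Combinatorial tropical surfaces}, arXiv:1506.02023.
\bibitem[Cl]{Cl} C. H. Clemens, \emph{Degeneration of K\"ahler manifolds}, Duke Math. J. 44 (1977).
\bibitem[De]{De} P. Deligne, \emph{Le groupe fondamental du compl\'ement d'une courbe plane n'ayant que des points doubles ordinaires est ab\'elien (d'apr\`es W. Fulton)}, S\'em. Bourbaki 543 (1979/80).
\bibitem[Dz]{Dz} T. Delzant, \emph{L'invariant de Bieri--Neumann--Strebel des groupes fondamentaux des vari\'et\'es k\"ahl\'eriennes}, Math. Ann. 348 (2010).
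\bibitem[FPR]{FPR} M. Franciosi, R. Pardini, S. Rollenske, \emph{Computing invariants of semi-log-canonical surfaces}, Math. Z. 280 (2015).
\bibitem[GM]{GM} M. Golla, B. Martelli, \emph{Pair of pants decomposition of 4-manifolds}, Algebr. Geom. Topol. 17 (2017).
\bibitem[GoM]{GoM} M. Goresky, R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.
\bibitem[JR]{JR} F. E. A. Johnson, E. G. Rees, \emph{On the fundamental group of a complex algebraic manifold}, Bull. London Math. Soc. 19 (1987).
\bibitem[KK]{KK} M. Kapovich, J. Koll\'ar, \emph{Fundamental groups of links of isolated singularities}, J. Amer. Math. Soc. 27 (2014).
\bibitem[KKMS]{KKMS} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.
\bibitem[KP]{KP} C. Klevdal, S. Patrikis, \emph{$G$-cohomologically rigid local systems are integral}, Trans. Amer. Math. Soc. 375 (2022).
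\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.
\bibitem[Ma]{Ma} S. Matveev, \emph{Algorithmic topology and classification of 3-manifolds}, 2nd ed., Springer, 2007.
\bibitem[Mi]{Mi} G. Mikhalkin, \emph{Decomposition into pairs-of-pants for complex algebraic hypersurfaces}, Topology 43 (2004).
\bibitem[Mu]{Mu} D. Mumford, \emph{An analytic construction of degenerating abelian varieties over complete rings}, Compositio Math. 24 (1972).
\bibitem[Sc]{Sc} P. Scott, \emph{The geometries of 3-manifolds}, Bull. London Math. Soc. 15 (1983).
\bibitem[Si]{Si} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992).
\bibitem[St]{St} B. Sturmfels, \emph{Gr\"obner bases and convex polytopes}, American Mathematical Society, 1996.
\end{thebibliography}
\end{document}
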